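# Sharp bounds and exact asymptotics for encoding tasks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunte and Lapidoth bounded, in terms of Rényi entropy, the least $\rho$-th moment of the number of tasks performed when one of $N$ tasks is described by one of $M$ labels. Their upper bound replaces $M$ by $(M-\log_2N-2)/4$. We improve this to $\gamma_\rho M(2N)^{-1/M}$, valid for all $M\ge1$. The explicit constant $\gamma_\rho$ is best possible for every $\rho$, and it equals $1$ exactly when $\rho\le2$. The dependence on $N$ has optimal order. We also sharpen their coding theorem for sources with memory. For Markov sources we find the exact asymptotics of the optimal moment below, at and above the Rényi entropy rate.

## 1. The problem and previous results

Fix $\rho>0$ and put $\alpha=1/(1+\rho)$. Entropies and rates are in nats. Let $P$ be a probability mass function (PMF) on a set $\mathcal X$ of size $N$. An encoder with $M$ labels is a partition of $\mathcal X$ into at most $M$ cells. Write $L(x)$ for the size of the cell containing $x$, and define

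$$
C(M)=\min_{\text{encoders}}\sum_xP(x)L(x)^\rho,\qquad 
B(m)=\Big(\frac{e^{H_\alpha(P)}}m\Big)^{\rho}=\frac{\big(\sum_xP(x)^\alpha\big)^{1+\rho}}{m^\rho}.
$$

Here $H_\alpha$ is the Rényi entropy and $m>0$ is real. Bunte and Lapidoth [1, 2] proved

$$
B(M)\le C(M)<1+B\Big(\frac{M-\log_2N-2}{4}\Big), \tag{1}
$$

where the upper bound requires $M>\log_2N+2$. They deduced a coding theorem for blocks of $n$ source letters and $M=\lfloor e^{nR}\rfloor$. The optimal moment tends to $1$ if $R$ exceeds the Rényi entropy rate, and to $\infty$ if $R$ is below it. In the latter case [2] also gives the growth exponent.

Later work gives a construction of optimal encoders [3], relations to guessing and source coding [4, 5], a distributed version [6], and asymptotic expansions for a version allowing errors [7]. To my knowledge, (1) remains the best known bound of its form. It leaves a factor of at least $4^\rho$ undetermined, and it does not identify the limit at the threshold or the exact speed of convergence above it.

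## 2. New results

For integers $k\ge1$ put

$$
w_k=\frac1{k(k+1)},\qquad a_k=\frac{(k+1)^\rho-k^\rho}{w_k},\qquad b_k=(k+1)^{1+\rho}-k^{1+\rho}-1,
$$

and define

$$
c_\rho=\frac{\rho^\rho}{(1+\rho)^{1+\rho}}\,\sup_{k\ge1}\frac{b_k^{1+\rho}}{a_k^\rho},\qquad \gamma_\rho=c_\rho^{-1/\rho}. \tag{2}
$$

For $p\ge0$ and $m>0$ put

$$
h(p)=\inf_{k\in\mathbb N}\Big\{p(k^\rho-1)+\frac1k\Big\},\qquad F(m)=\sup_{t>0}\,t\Big(\sum_xh\big(P(x)/t\big)-m\Big).
$$

Finally, let $\underline M=M(2N)^{-1/M}$. Note that $\underline M\ge M-\ln(2N)>M-\log_2N-2$.

### One-shot bounds

**Theorem 1.** For every $P$ and every integer $M\ge1$,

$$
1+F(M)\ \le\ C(M)\ \le\ 1+F(\underline M)\ \le\ 1+B(\gamma_\rho\underline M). \tag{3}
$$

We have $\gamma_\rho=1$ for $\rho\le2$. For $\rho>2$ we have $\frac12\le\gamma_\rho<1$, and $\gamma_\rho\to\frac12$ as $\rho\to\infty$. In particular,

$$
B(M)\le C(M)\le 1+(2N)^{\rho/M}B(M)\qquad(0<\rho\le2).
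$$

The last bound in (3) is strictly better than the upper bound in (1) whenever the latter applies. The first two inequalities determine the number of labels needed for any target moment to within $\ln(2N)+1$.

Applying (3) to each conditional law $P_{X|Y=y}$ and averaging gives the same improvement of the side-information bound [2, Theorem VI.1].

To state optimality, let $M^*(M,N)$ be the supremum of all $m$ such that $C(M)\le1+B(m)$ for every PMF on $N$ letters.

**Theorem 2.**

(a) There are $A,\kappa>0$, depending only on $\rho$, such that for all $M\ge1$ and $N\ge(2M)^A$,

$$
\gamma_\rho M(2N)^{-1/M}\le M^*(M,N)\le\gamma_\rho MN^{-\kappa/M}.
$$

(b) For fixed $M$ and $N\to\infty$, we have $M^*(M,N)=\Theta(N^{-1/M})$.

Thus $M^*=\gamma_\rho\big(M-\Theta(\ln N)\big)$ when $\ln N\le M\le N^{1/A}/2$. The constant $\gamma_\rho$ cannot be increased, and a loss of order $\ln N$ labels is unavoidable.

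### Arbitrary sources

Let $P_n$ be a PMF on $\mathcal A^n$, where $\mathcal A$ is a fixed finite alphabet. Write $C_n$ and $B_n$ for $C(M_n)$ and $B(M_n)$ computed for $P_n$. Put

$$
Z_n(z)=\sum_{x:P_n(x)>0}P_n(x)^z,\qquad Q_n=P_n^\alpha/Z_n(\alpha).
$$

Let $U_n=M_nQ_n(X)$, where $X$ has law $Q_n$.

**Theorem 3.** Suppose $M_n/n\to\infty$.

(a) If $B_n\to\infty$, then $C_n\sim B_n$.

(b) If $\Pr(U_n\le u)\to\theta$ for every $u\in(0,\infty)$, then $(C_n-1)/B_n\to\theta^{1+\rho}$.

(c) If, for some $\alpha'\in(\alpha,1)$,

$$
\ln M_n-H_\alpha(P_n)-\frac{\alpha(1-\alpha')}{\alpha'-\alpha}\big(H_\alpha(P_n)-H_{\alpha'}(P_n)\big)\to-\infty,
$$

then $C_n-1\sim B_n$. In particular, if $H_\alpha(P_n)-H_{\alpha'}(P_n)\to\infty$ and $\ln M_n-H_\alpha(P_n)\to y\in\mathbb R$, then $C_n\to1+e^{-\rho y}$.

### Markov sources

Now let the source be a Markov chain with an irreducible aperiodic transition matrix $W$ and any initial law $\pi$. Let $W_z$ be the matrix with entries $W(s,s')^z$, with zero entries kept zero. For real $\beta$, let $\Lambda(\beta)$ be the logarithm of the Perron root of $W_\beta$.

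Assume that $\Lambda$ is not affine. This covers every nonuniform i.i.d. source with full support. We show below that $\sigma_\beta^2:=\Lambda''(\beta)>0$ for $\beta>0$. Hence $R(\beta):=\Lambda(\beta)-\beta\Lambda'(\beta)$ is strictly decreasing on $[0,\infty)$. The Rényi entropy rate is $\mathsf H=\Lambda(\alpha)/(1-\alpha)$, and we will see that

$$
0<\mathsf H<R(\alpha)<R(0). \tag{4}
$$

Let $\Xi$ be the set of real $\xi$ for which there are complex numbers $\omega$ and $(\omega_s)_{s\in\mathcal A}$ of modulus one such that $W(s,s')^{i\xi}=\omega\,\omega_s/\omega_{s'}$ whenever $W(s,s')>0$. The source is *nonlattice* if $\Xi=\{0\}$. For $0<\operatorname{Re}z<\alpha$ put

$$
\hat h(z)=\frac1{z(1-z)}\sum_{k\ge1}w_ka_k^z .
$$

**Theorem 4.**

(a) If $0<R<R(\alpha)$ and $M_n=\lfloor e^{nR}\rfloor$, then $C_n-1\sim B_n$. At the threshold $R=\mathsf H$,

$$
C_n\to1+\lim_n\big(Z_n(\alpha)e^{-n\Lambda(\alpha)}\big)^{1+\rho}\in(1,\infty).
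$$

For i.i.d. sources this limit is $2$.

(b) If $\ln M_n=nR(\alpha)+\zeta\alpha\sigma_\alpha\sqrt n+o(\sqrt n)$, then $C_n-1\sim\Phi(-\zeta)^{1+\rho}B_n$, where $\Phi$ is the standard normal distribution function.

(c) If $0<\beta<\alpha$ and $\ln M_n=nR(\beta)+o(\sqrt n)$, then

$$
C_n-1\sim K_nM_nt_n,\qquad t_n=\Big(\frac{Z_n(\beta)}{M_n\sigma_\beta\sqrt{2\pi n}}\Big)^{1/\beta}.
$$

For a nonlattice source, $K_n=\big(\beta^\beta(1-\beta)^{1-\beta}\hat h(\beta)\big)^{1/\beta}$. In general $K_n$ is given by (13) below and lies between two positive constants.

This covers every rate in $(0,R(0))$. For $R>R(0)$ we have $C_n=1$ eventually, since the support of $P_n$ has $O(e^{nR(0)})$ points. We do not treat the endpoint $R(0)$, and we do not determine the best $\kappa$ in Theorem 2.

**Credit for methods.** The greedy partition in Section 4 and the identity $\sum_x1/L(x)=\text{number of nonempty cells}$ are from [1]. Comparing each group with the next is a familiar device in bin packing [8], and our choice of cell sizes is standard marginal allocation [9]. Section 7 uses exponential tilting as in [10] and the spectral method of [11]. Prefactors like the one in Theorem 4(c) are classical for the error probability of fixed-length codes [12].

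## 3. The function $h$

The line $u\mapsto b_k+1-a_ku$ is the chord of the strictly convex function $u^{-\rho}$ over $[1/(k+1),1/k]$. Hence $a_k$ is strictly increasing, and $a_k\sim\rho k^{1+\rho}$. Put $a_0=0$ and

$$
g(p)=h(p)p^{-\alpha},\qquad\eta=\sup_{p>0}g(p),\qquad\eta_0=\alpha^{-\alpha}(1-\alpha)^{-(1-\alpha)}.
$$

Elementary calculus gives, for $p>0$, $G\ge0$ and $0<\beta<1$,

$$
\min_{v>0}\Big(pv^\rho+\frac1v\Big)=\eta_0p^\alpha,\quad\text{attained at }v=(\rho p)^{-\alpha}, \tag{5}
$$

$$
\sup_{\tau>0}(G\tau^{1-\beta}-\tau)=\big(G\beta^\beta(1-\beta)^{1-\beta}\big)^{1/\beta}. \tag{6}
$$

For $\beta=\alpha$, the right side of (6) is $(G/\eta_0)^{1+\rho}$.

**Lemma 5.**

(i) An integer $k$ attains $h(p)$ if $pa_{k-1}\le1\le pa_k$. Also $h(p)=\sum_{k\ge1}w_k\min(a_kp,1)\le1$.

(ii) The function $g$ is continuous and bounded, with $g(0+)=\eta_0$, $g(\infty)=0$ and $g(p)\ge\eta_0-p^{1-\alpha}$.

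(iii) $c_\rho=(\eta/\eta_0)^{1+\rho}$.

(iv) The constant $\gamma_\rho$ has the properties stated in Theorem 1.

*Proof.* (i) We have

$$
p(k^\rho-1)+\frac1k=\sum_{j<k}w_ja_jp+\sum_{j\ge k}w_j .
$$

Since $a_j$ increases, the stated $k$ selects the smaller of $a_jp$ and $1$ in every term.

(ii) Continuity and $g(\infty)=0$ follow from (i), and the lower bound follows from (5). As $p\to0$, the minimizer $v$ in (5) tends to infinity, so the choice $k=\lceil v\rceil$ gives $g(p)\le\eta_0+o(1)$.

(iii) For $k\ge2$ and $p\in[1/a_k,1/a_{k-1}]$, we have $g(p)=(k^\rho-1)p^{1-\alpha}+p^{-\alpha}/k$, which is convex in $\ln p$. On $[1/a_1,\infty)$ the function $g$ decreases. So $\eta=\sup_kg(1/a_k)$. Since $h(1/a_k)=b_k/a_k$, we have $g(1/a_k)^{1+\rho}=b_k^{1+\rho}/a_k^\rho$. Finally, $\eta_0^{1+\rho}=(1+\rho)^{1+\rho}/\rho^\rho$.

(iv) By (ii) and (iii), $c_\rho\ge1$.

Let $\rho\le2$ and $v=(\rho p)^{-\alpha}$. We show that $h(p)\le pv^\rho+1/v$, which gives $c_\rho=1$ by (5). This is clear if $v\le1$. Otherwise let $k=\lfloor v\rfloor$, and choose a random variable $V\in\{k,k+1\}$ with $\mathbb E[1/V]=1/v$. Both values of $V$ satisfy $V^2-1=k(k+1)\big(3-(2k+1)/V\big)$. Therefore

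$$
\frac{\mathbb EV^2-1}{v^2}\le k(k+1)\max_{u>0}u^2\big(3-(2k+1)u\big)=\frac{4k(k+1)}{(2k+1)^2}<1 .
$$

By Jensen's inequality, $\mathbb EV^\rho\le(1+v^2)^{\rho/2}\le1+v^\rho$. Thus

$$
h(p)\le\mathbb E\big[p(V^\rho-1)+1/V\big]\le pv^\rho+1/v .
$$

Now let $\rho>2$. Formula (2) can be written as $c_\rho=\sup_k\max_{u>0}u^\rho(b_k-a_ku)$. The interval $[1/(k+1),1/k]$ has length $w_k$, and $(u^{-\rho})''\ge k^{\rho+2}$ on it. At its midpoint $u$, the chord therefore exceeds $u^{-\rho}$ by at least $k^{\rho+2}w_k^2/8$, which tends to infinity with $k$. So $b_k-a_ku>u^{-\rho}$ for large $k$, and $c_\rho>1$.

The inequality $\lceil v\rceil^\rho-1\le(2v)^\rho$ for $v>0$, together with (5), gives $h(p)\le\eta_0(2^\rho p)^\alpha$. Hence $c_\rho\le2^\rho$. The term $k=1$ in (2) gives $c_\rho\ge2(2^\rho-1)\rho^\rho/(1+\rho)^{1+\rho}$. So $\gamma_\rho\ge\frac12$ and $\gamma_\rho\to\frac12$. ∎

## 4. A Kraft inequality for partitions and the proof of Theorem 1

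**Lemma 6.** Let $\lambda:\mathcal X\to\mathbb N\cup\{\infty\}$. There is a partition into at most $M$ cells with $L\le\lambda$ if either of the following holds:

(a) $\sum_x1/\lambda(x)\le MN^{-1/M}$.

(b) $\sum_x1/\lambda'(x)\le\underline M$, where $\lambda'$ is obtained by increasing one value of $\lambda$ by $1$.

*Proof.* Label $\mathcal X=\{1,\dots,N\}$ so that $\lambda$ is nondecreasing. Put $x_1=1$, $\ell_j=\lambda(x_j)$ and $x_{j+1}=x_j+\ell_j$, stopping once $x_{j+1}>N$. The cells $[x_j,x_{j+1})\cap\mathcal X$ satisfy $L\le\lambda$.

Suppose there are more than $M$ cells. Then $x_{M+1}\le N$, so $\ell_M<N$. Put $\ell_0=1$ and $x_0=0$, and consider the disjoint sets

$$
D_j=\{x_{j-1}+1,\dots,x_j\},\qquad 1\le j\le M .
$$

The set $D_j$ has $\ell_{j-1}$ elements, and $\lambda\le\ell_j$ on it. Hence

$$
\prod_{j=1}^M\ \sum_{x\in D_j}\frac1{\lambda(x)}\ \ge\ \prod_{j=1}^M\frac{\ell_{j-1}}{\ell_j}=\frac1{\ell_M}>\frac1N .
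$$

By the AM–GM inequality, (a) fails. Replacing $\lambda$ by $\lambda'$ changes at most one factor, and that factor keeps at least half its value. The product then exceeds $1/(2N)$, so (b) fails too. ∎

**Remark.** Write $\mu=\sum_x1/\lambda(x)$. For $N\ge2$, part (a) shows that $\lceil\mu+\ln N\rceil$ cells suffice. The bound in [1] is $\min_{r>1}\lfloor r\mu+\log_rN+2\rfloor$, and (1) uses $r=2$. Tuning $r$ would lower the $4$ in (1) to $2+o(1)$ when $M/\ln N\to\infty$, and would suffice for Theorem 3(a). However, that bound is never less than $\mu+2\sqrt{\mu\ln N}$.

Our coefficient $1$ of $\ln N$ is optimal. Fix $r>1$ and let $\ell_j=\lceil r^j\rceil$. For $1\le j\le M$ give $\ell_{j-1}$ letters the value $\lambda=\ell_j$, and give $\ell_M$ further letters the value $\infty$. In any partition with $L\le\lambda$, the $j$-th smallest cell has size at most $\ell_j$ for $j\le M$. Indeed, by induction the first $j-1$ cells cannot hold all $\ell_0+\dots+\ell_{j-1}$ letters with $\lambda\le\ell_j$. So $M$ cells hold at most $N-1$ letters, and $M+1$ cells are needed. As $M\to\infty$,

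$$
\frac{M+1-\mu}{\ln N}\to\frac{1-1/r}{\ln r},
$$

and this tends to $1$ as $r\downarrow1$.

**Proof of Theorem 1.** *First inequality.* For every encoder, every $t>0$ and every $x$,

$$
P(x)(L(x)^\rho-1)\ge t\,h(P(x)/t)-t/L(x).
$$

Sum over $x$ and use $\sum_x1/L(x)\le M$.

*Second inequality.* Start with $\lambda=1$ on the support of $P$ and $\lambda=\infty$ elsewhere. If $\sum1/\lambda\le\underline M$, then Lemma 6(a) gives $C(M)=1$. This suffices, since $F\ge0$.

Otherwise, list the pairs $(x,k)$ with $P(x)>0$ and $k\ge1$ in nondecreasing order of $P(x)a_k$. Process them in turn, raising $\lambda(x)$ from $k$ to $k+1$ at the pair $(x,k)$. The sum $\sum1/\lambda$ decreases to $0$. Stop at the first step after which it is at most $\underline M$.

Let $t$ be the value $P(x)a_k$ at that step, and let $\lambda$ be the function just before it. By Lemma 6(b), some encoder has $L\le\lambda$. Moreover $\sum1/\lambda>\underline M$, and every $x$ in the support satisfies

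$$
P(x)a_{\lambda(x)-1}\le t\le P(x)a_{\lambda(x)}.
$$

By Lemma 5(i), with sums over the support,

$$
C(M)-1\le\sum_xP(x)(\lambda(x)^\rho-1)=t\sum_xh(P(x)/t)-t\sum_x\frac1{\lambda(x)}\le F(\underline M).
$$

*Third inequality.* Put $S=\sum_xP(x)^\alpha$. From $h(p)\le\eta p^\alpha$, (6) and Lemma 5(iii),

$$
F(m)\le\sup_{t>0}(\eta St^{1-\alpha}-tm)=c_\rho B(m)=B(\gamma_\rho m).
$$

The statements about $\gamma_\rho$ are Lemma 5(iv). ∎

## 5. Proof of Theorem 2

The lower bounds follow from Theorem 1. For the upper bounds we use homogeneity. For any nonnegative weights $p(x)$ on $N$ letters, not necessarily normalized, some encoder satisfies

$$
\sum_xp(x)(L(x)^\rho-1)\le(M^*)^{-\rho}\Big(\sum_xp(x)^\alpha\Big)^{1+\rho}. \tag{7}
$$

In both constructions below, unused letters get weight zero.

### Part (b)

Let $r=\lfloor(N/(M+1))^{1/M}\rfloor$, with $N$ so large that $r>M$. For $j=0,\dots,M$, let level $j$ consist of $r^j$ letters of weight $r^{-j(1+\rho)}$. Then $\sum p^\alpha=M+1$.

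Given an encoder, choose for each level a cell containing at least a fraction $1/M$ of that level. Two levels $i<j$ choose the same cell. The level-$i$ letters in this cell contribute at least

$$
\frac{r^i}M\,r^{-i(1+\rho)}\big((r^j/M)^\rho-1\big)\ge\frac{(r/M)^\rho-1}M
$$

to the left side of (7). Hence $M^*=O(1/r)=O(N^{-1/M})$.

### Part (a)

All constants in this proof depend only on $\rho$. Put

$$
m=\min(M,M^*/\gamma_\rho),\qquad S_0=\frac m{(1-\alpha)\eta}.
$$

Then $\eta S_0=m+m/\rho$ and $c_\rho S_0^{1+\rho}m^{-\rho}=m/\rho$. By (7), whenever $\sum p^\alpha\le S_0$, some encoder satisfies

$$
\sum_x\psi(x)\le M+\frac m\rho,\qquad\text{where }\ \psi(x)=p(x)(L(x)^\rho-1)+\frac1{L(x)}. \tag{8}
$$

Fix an integer $K\ge\max\{2\eta,\ 1+1/((1-\alpha)\eta)\}$, and let $r_0=\max(2,2^{1/\rho})$.

**Claim.** If $A$ is large enough and $N\ge(2M)^A$, then all integers $J\ge1$ and $r\ge r_0$ with $r^J\le\sqrt N$ satisfy

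$$
m\le\max(M+K-J/3,\,0)+KJr^{-(1-\alpha)}. \tag{9}
$$

*Proof of the claim.* Put $S_1=J(2r^{-\rho})^\alpha$, so that $\eta S_1\le KJr^{-(1-\alpha)}$. If $S_1\ge S_0$, then $m\le\eta S_0\le\eta S_1$ and (9) holds. So assume $S_1<S_0$. We build weights from a flat bulk, which forces the constant $\gamma_\rho$, and a geometric tail, which wastes cells.

*The bulk.* If $\eta>\eta_0$, let $p_0$ be a fixed maximizer of $g$, which exists by Lemma 5(ii). If $\eta=\eta_0$, let $p_0=M^{-1/(1-\alpha)}$. In both cases $g(p_0)\ge\eta-1/M$ and $p_0^{-\alpha}=O(M^{1/\rho})$.

The bulk consists of $q=\lfloor(S_0-S_1)p_0^{-\alpha}\rfloor$ letters of weight $p_0$. Since $q=O(M^{1+1/\rho})$, a large enough $A\ge6$ ensures $q\le N_0:=\lfloor N^{1/3}\rfloor$. For every encoder,

$$
\sum_{x\in\text{bulk}}\psi(x)\ge qh(p_0)\ge(S_0-S_1)g(p_0)-1\ge m+\frac m\rho-\eta S_1-K. \tag{10}
$$

*The tail.* Put $N_j=N_0r^j$. For $1\le j\le J$, let level $j$ consist of $N_j$ letters of weight $2/(N_jN_{j+1}^\rho)$. The levels contribute exactly $S_1$ to $\sum p^\alpha$, so $\sum p^\alpha\le S_0$. The number of letters used is at most $2N_0r^J\le2N^{5/6}\le N$.

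Take an encoder satisfying (8), and let $\Sigma$ be the sum of $\psi$ over all letters outside the bulk. Call $j\in\{1,\dots,J\}$ *occupied* if some cell has size in $(N_j,N_{j+1}]$. Let $J'$ be the number of occupied indices.

Distinct occupied indices give distinct cells. Each of these cells has more than $2q$ letters, so its non-bulk letters contribute at least $1/2$ to $\sum1/L$. Thus $\Sigma\ge J'/2$.

If $j$ is not occupied, each level-$j$ letter has $L\le N_j$ or $L>N_{j+1}$. In both cases $\psi\ge1/N_j$; the second case uses $N_{j+1}^\rho\ge2$. Thus $\Sigma\ge J-J'$.

Together these give $\Sigma\ge J/3$. Combining this with (8) and (10) yields $m\le M+K-J/3+\eta S_1$, which proves the claim.

We now apply (9) in two ranges of $\ell=(\ln N)/M$.

*Large $\ell$.* Take $J=3(M+K)\le6KM$ and $r=\lfloor e^{\ell/(12K)}\rfloor$, so that $r^J\le\sqrt N$. There is a constant $\ell_0>0$ such that, for $\ell\ge\ell_0$, we have $r\ge r_0$ and

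$$
m\le6K^2Mr^{-(1-\alpha)}\le Me^{-(1-\alpha)\ell/(24K)}.
$$

*The range $\ell<\ell_0$.* Fix an integer $r\ge r_0$ with $Kr^{-(1-\alpha)}\le1/6$. Put $\delta=\min\{1/\ell_0,\,1/(2\ln r)\}$ and $J=\lfloor\delta\ln N\rfloor$. Then $J\le M$ and $r^J\le\sqrt N$. Since $N\ge2^A$, we may enlarge $A$ so that $\delta\ln N\ge12(K+1)$. Now (9) gives

$$
m\le M+K-\frac J6\le M-\frac\delta{12}\ln N\le Me^{-\delta\ell/12}.
$$

In both ranges $m\le MN^{-\kappa/M}<M$ for a constant $\kappa>0$. Therefore $m=M^*/\gamma_\rho$, and (a) follows. ∎

## 6. Proof of Theorem 3

Since $M_n/n\to\infty$ and $N=|\mathcal A|^n$, we have $\underline M_n/M_n\to1$. For $0<\beta<1$ and a bounded function $\Gamma:(0,\infty)\to\mathbb R$, put

$$
\Psi_\beta[\Gamma]=\sup_{\tau>0}\big(\tau^{1-\beta}\Gamma(\tau)-\tau\big).
$$

**Lemma 7.** Suppose $M_n/n\to\infty$. Given numbers $t_n>0$, define

$$
\Gamma_n(\tau)=\frac{\tau^\beta}{M_n}\sum_xh\Big(\frac{P_n(x)}{t_n\tau}\Big).
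$$

Let $\tilde\Gamma_n$ be real functions. Suppose that $\Gamma_n$ and $\tilde\Gamma_n$ are uniformly bounded and that $\Gamma_n-\tilde\Gamma_n\to0$ uniformly on compact subsets of $(0,\infty)$. Then

$$
C_n-1=M_nt_n\big(\Psi_\beta[\tilde\Gamma_n]+o(1)\big).
$$

*Proof.* Substituting $t=t_n\tau$ gives $F(m)=mt_n\Psi_\beta[(M_n/m)\Gamma_n]$. Take $m=M_n$ or $m=\underline M_n$.

If $|\Gamma|\le G$, then $\tau^{1-\beta}\Gamma(\tau)-\tau$ tends to $0$ as $\tau\to0$ and is negative for $\tau>G^{1/\beta}$. So all the suprema may be restricted to one interval $(0,\tau_1]$. On this interval $\tau^{1-\beta}\big((M_n/m)\Gamma_n-\tilde\Gamma_n\big)\to0$ uniformly.

Hence both $F(M_n)$ and $F(\underline M_n)$ have the stated form, and (3) finishes the proof. ∎

**Part (a).** Apply Lemma 6(a) with $\lambda=\lceil1/(\underline M_nQ_n)\rceil$. For each $\varepsilon>0$ there is $G_\varepsilon$ such that $(1+v)^\rho\le G_\varepsilon+(1+\varepsilon)v^\rho$ for all $v\ge0$. Together with the lower bound in (1), this gives

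$$
B_n\le C_n\le G_\varepsilon+(1+\varepsilon)(M_n/\underline M_n)^\rho B_n .
$$

Divide by $B_n$, let $n\to\infty$, and then let $\varepsilon\to0$.

**Part (b).** Take $\beta=\alpha$ and $t_n=(Z_n(\alpha)/M_n)^{1+\rho}$. Then $M_nt_n=B_n$ and

$$
\Gamma_n(\tau)=\mathbb E\,g\big(U_n^{1+\rho}/\tau\big)\in[0,\eta].
$$

For every $\varepsilon\in(0,1)$ we have $\Pr(U_n\le\varepsilon)\to\theta$ and $\Pr(\varepsilon<U_n\le1/\varepsilon)\to0$. Since $g(0+)=\eta_0$ and $g(\infty)=0$, it follows that $\Gamma_n\to\theta\eta_0$ uniformly on compact sets. Lemma 7 and (6) give the result.

**Part (c).** Put $\varepsilon=\alpha'/\alpha-1$. Then

$$
\mathbb EU_n^\varepsilon=\frac{M_n^\varepsilon Z_n(\alpha')}{Z_n(\alpha)^{1+\varepsilon}}=\exp\Big(\varepsilon\big(\ln M_n-H_\alpha(P_n)\big)-(1-\alpha')\big(H_\alpha(P_n)-H_{\alpha'}(P_n)\big)\Big).
$$

By hypothesis this tends to $0$, so (b) applies with $\theta=1$. ∎

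## 7. Proof of Theorem 4

Fix $\beta>0$ and put $\varphi_n(\xi)=Z_n(\beta+i\xi)/Z_n(\beta)$. This is the characteristic function of $\ln P_n(X)$ when $X$ has law $P_n^\beta/Z_n(\beta)$.

**Lemma 8.**

(i) $Z_n(\beta)e^{-n\Lambda(\beta)}$ has a finite positive limit.

(ii) There are $d,c,G>0$ such that $|\varphi_n(\xi)|\le Ge^{-cn\sin^2(\xi d/2)}$ for all $n$ and $\xi$, and $\Xi\subseteq(2\pi/d)\mathbb Z$.

(iii) For all real $\xi$ and $y$,

$$
e^{-iy\sqrt n\Lambda'(\beta)}\varphi_n(\xi+y/\sqrt n)-\mathbf 1_\Xi(\xi)\,\varphi_n(\xi)\,e^{-\Lambda''(\beta)y^2/2}\to0 .
$$

(iv) $\Lambda''(\beta)>0$.

*Proof.* Let $v>0$ be a right Perron vector of $W_\beta$, and define

$$
T(\xi)_{s,s'}=e^{-\Lambda(\beta)}W_{\beta+i\xi}(s,s')\,v_{s'}/v_s .
$$

Then $T(0)$ is an irreducible aperiodic stochastic matrix, and

$$
Z_n(\beta+i\xi)=e^{(n-1)\Lambda(\beta)}\sum_{s,s'}\pi(s)^{\beta+i\xi}\,\frac{v_s}{v_{s'}}\,\big(T(\xi)^{n-1}\big)_{s,s'}. \tag{11}
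$$

(i) This follows from (11), since $T(0)^n$ converges to a positive matrix $\Pi$.

(ii) There are two paths with the same length and endpoints but different positive $W$-probabilities. Otherwise, for each large $k$ the function $k^{-1}\ln(W_z^k)_{s,s}$ would be affine in real $z$, and so would its limit $\Lambda$. Let $d>0$ be the difference of the log-probabilities of the two paths.

Some power of $W$ is positive. So by adding a common prefix we obtain such a pair starting from every state, all of one length $k$ and with the same $d$.

For $q_1,q_2>0$ with $q_1+q_2\le1$,

$$
|q_1+q_2e^{i\xi d}|\le q_1+q_2-2q_1q_2\sin^2(\xi d/2).
$$

Expand $T(\xi)^k$ as a sum over paths, and apply this inequality to the $T(0)$-probabilities of each pair. Every absolute row sum of $T(\xi)^k$ is then at most $1-c'\sin^2(\xi d/2)$, for a constant $c'>0$. The absolute row sums of $T(\xi)$ equal $1$, so (11) and (i) give the stated bound.

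If $\xi\in\Xi$, then $T(\xi)=\omega DT(0)D^{-1}$ with $D=\operatorname{diag}(\omega_s)$. This matrix has spectral radius $1$, which forces $\sin(\xi d/2)=0$.

(iii) The eigenvalue $1$ of $T(0)$ is simple and strictly dominant. By analytic perturbation, for $\xi$ near $0$,

$$
T(\xi)^n=e^{n(\Lambda(\beta+i\xi)-\Lambda(\beta))}\Pi(\xi)+O(\vartheta^n).
$$

Here $\vartheta<1$, $\Pi(\xi)\to\Pi$ as $\xi\to0$, and $\Lambda$ is continued analytically. Taylor expansion gives

$$
e^{-iy\sqrt n\Lambda'(\beta)}T(y/\sqrt n)^{n-1}-e^{-\Lambda''(\beta)y^2/2}\,T(0)^{n-1}\to0 .
$$

If $\xi\in\Xi$, then $T(\xi+\xi')=\omega DT(\xi')D^{-1}$ for all $\xi'$. So (iii) follows from the last display and (11).

For $\xi\notin\Xi$ we use Wielandt's theorem [13, §8.4]. It states that if a complex matrix is dominated entrywise in modulus by an irreducible nonnegative matrix $T$, then its spectral radius is strictly smaller than that of $T$, unless it equals $\omega DTD^{-1}$ with $|\omega|=1$ and $D$ diagonal unitary. Thus $T(\xi)$ has spectral radius less than $1$. Some power of it has norm less than $1$, and this persists in a neighbourhood of $\xi$. Hence $\varphi_n(\xi+y/\sqrt n)\to0$.

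(iv) Taking $\xi=0$ in (iii) and using (ii) gives $e^{-\Lambda''(\beta)y^2/2}\le Ge^{-cd^2y^2/4}$ for all $y$. Let $y\to\infty$. ∎

The function $\Lambda$ is nonincreasing and strictly convex on $(0,\infty)$, with $\Lambda(1)=0$. Hence $\Lambda(\alpha)>0$ and $\Lambda(\alpha)+(1-\alpha)\Lambda'(\alpha)<0$. Together with $R'(\beta)=-\beta\Lambda''(\beta)$, these give (4).

**Parts (a) and (b).** Take $\beta=\alpha$, and let $X$ have law $Q_n$. By Lemma 8(i),

$$
\ln U_n=\ln M_n-nR(\alpha)+\alpha\big(\ln P_n(X)-n\Lambda'(\alpha)\big)+O(1).
$$

By Lemma 8(iii) with $\xi=0$, the variable $(\ln P_n(X)-n\Lambda'(\alpha))/(\sigma_\alpha\sqrt n)$ converges in law to a standard normal. So Theorem 3(b) applies, with $\theta=1$ in case (a) and $\theta=\Phi(-\zeta)$ in case (b).

At $R=\mathsf H$ we have $B_n\sim(Z_n(\alpha)e^{-n\Lambda(\alpha)})^{1+\rho}$. For an i.i.d. source, $Z_n(\alpha)=e^{n\Lambda(\alpha)}$, so the limit of $C_n$ is $2$.

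**Part (c).** For $0<\operatorname{Re}z<1$,

$$
\int_0^\infty\min(p,1)\,p^{-z-1}\,dp=\frac1{z(1-z)}.
$$

Since $\beta<\alpha$, the series $\sum w_ka_k^\beta$ converges, and $\hat h(\beta+i\xi)=O(1/(1+\xi^2))$. Mellin inversion and Lemma 5(i) give

$$
h(p)=\frac1{2\pi}\int_{\mathbb R}\hat h(\beta+i\xi)\,p^{\beta+i\xi}\,d\xi\qquad(p>0).
$$

With $t_n$ as in the theorem, the function in Lemma 7 is therefore

$$
\Gamma_n(\tau)=\frac{\sigma_\beta\sqrt n}{\sqrt{2\pi}}\int_{\mathbb R}\hat h(\beta+i\xi)\,\varphi_n(\xi)\,(t_n\tau)^{-i\xi}\,d\xi .
$$

Split the integral by writing $\xi=2\pi j/d+y/\sqrt n$, with $j\in\mathbb Z$ and $|y|\le\pi\sqrt n/d$. The substitution absorbs the factor $\sqrt n$. By Lemma 8(ii), the new integrand is $O\big(e^{-c''y^2}/(1+j^2)\big)$ for some $c''>0$, uniformly in $n$ and $\tau$. In particular, $\Gamma_n$ is uniformly bounded.

By Lemma 8(i) and the definition of $R(\beta)$, we have $\ln t_n=n\Lambda'(\beta)+o(\sqrt n)$. So for fixed $y$ and any sequence $\tau_n$ in a compact subset of $(0,\infty)$,

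$$
(t_n\tau_n)^{-iy/\sqrt n}=e^{-iy\sqrt n\Lambda'(\beta)}(1+o(1)).
$$

Lemma 8(iii) and dominated convergence in $(j,y)$ now show that $\Gamma_n-\tilde\Gamma_n\to0$ uniformly on compact sets, where

$$
\tilde\Gamma_n(\tau)=\sum_{\xi\in\Xi}\hat h(\beta+i\xi)\,\varphi_n(\xi)\,(t_n\tau)^{-i\xi}. \tag{12}
$$

This series converges absolutely and is uniformly bounded. It is real because $\Xi=-\Xi$. Lemma 7 gives $C_n-1=M_nt_n(K_n+o(1))$ with

$$
K_n=\sup_{\tau>0}\big(\tau^{1-\beta}\tilde\Gamma_n(\tau)-\tau\big). \tag{13}
$$

By (6), $K_n$ is bounded above. For a lower bound, note that $\tilde\Gamma_n$ is a continuous $d$-periodic function of $\ln\tau$ with mean $\hat h(\beta)>0$. Every interval $[\tau_0,e^d\tau_0]$ thus contains a point where $\tilde\Gamma_n\ge\hat h(\beta)$. Hence

$$
K_n\ge\hat h(\beta)\tau_0^{1-\beta}-e^d\tau_0,
$$

which is positive for a small fixed $\tau_0$. It follows that $C_n-1\sim K_nM_nt_n$.

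In the nonlattice case (12) is the constant $\hat h(\beta)$, and (6) gives the stated value of $K_n$. ∎

## References

1. C. Bunte and A. Lapidoth, "Codes for tasks and Rényi entropy rate," arXiv:1312.3735.
2. C. Bunte and A. Lapidoth, "Encoding tasks and Rényi entropy," *IEEE Trans. Inf. Theory* 60 (2014); arXiv:1401.6338.
3. A. Lapidoth and C. Pfister, "A method for the construction of optimal task encoders," *Proc. IEEE ISIT*, 2015.
4. A. Bracher, E. Hof and A. Lapidoth, "Guessing attacks on distributed-storage systems," arXiv:1701.01981.
5. M. Ashok Kumar, A. Sunny, A. Thakre, A. Kumar and G. Dinesh Manohar, "Are guessing, source coding and tasks partitioning birds of a feather?" *Entropy* 24 (2022), 1695.
6. A. Bracher, A. Lapidoth and C. Pfister, "Distributed task encoding," arXiv:1705.02247.
7. Y. Sakai and V. Y. F. Tan, "Asymptotic expansions of smooth Rényi entropies and their applications," arXiv:2003.05545.
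8. W. Fernandez de la Vega and G. S. Lueker, "Bin packing can be solved within $1+\varepsilon$ in linear time," *Combinatorica* 1 (1981).
9. B. Fox, "Discrete optimization via marginal analysis," *Management Science* 13 (1966).
10. R. R. Bahadur and R. Ranga Rao, "On deviations of the sample mean," *Ann. Math. Statist.* 31 (1960).
11. S. V. Nagaev, "Some limit theorems for stationary Markov chains," *Theory Probab. Appl.* 2 (1957).
12. I. Csiszár and G. Longo, "On the error exponent for source coding and for testing simple statistical hypotheses," *Studia Sci. Math. Hungar.* 6 (1971).
13. R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
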